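\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\subset}{\subseteq}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\nsgp{\trianglelefteq}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\hl}{hl}
\newcommand{\gen}[1]{\langle{#1}\rangle}

\begin{document}

\title{Growth in automorphism groups of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Helfgott's conjecture on sets of small tripling for the groups
$\Out(F_n)$, which are not linear when $n\ge4$, and we determine the order of
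the best exponent. If $A\subset\Out(F_n)$ is finite and symmetric and
$|A^3|\le K|A|$ with $K\ge2$, then $A$ is covered by $K^{46n^2}$ cosets of an
abelian normal subgroup of $\gen A$. Every finite symmetric generating set
satisfies $|A^3|\ge|A|^{1+1/(47n^2)}$ for $n\ge3$, and both estimates are sharp
up to the numerical constants. The proof uses neither a linear representation
nor an action on a hyperbolic space. It also applies to mapping class groups and
to outer automorphism groups of right-angled Artin groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of results}

This paper concerns the structure of sets of small tripling in some groups which
behave like groups of bounded rank but need not be linear. Call a finite subset
$A$ of a group \emph{$K$-tripling} if $|A^3|\le K|A|$. By the theorem of
Breuillard, Green, and Tao~\cite{BGT}, such a set is covered by $O_K(1)$ cosets
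of a finite-by-nilpotent subgroup. Helfgott conjectured that in bounded rank the
number of cosets is polynomial in $K$. For linear groups this is now a theorem.

\begin{theorem}[Eberhard, Murphy, Pyber, Szab\'o~\cite{EMPS}]
\label{thm:EMPS}
Let $\F$ be a field, let $K\ge2$, and let $A\subset\GL_n(\F)$ be finite,
nonempty, symmetric, and $K$-tripling. Then $A$ is covered by $K^{O_n(1)}$
cosets of a normal subgroup $\Gamma$ of $\gen A$ whose subgroup
$\gamma_n(\Gamma)$ lies in $A^{O_n(1)}$.
\end{theorem}

Polynomial bounds fail in general groups (see \cite[Section~3]{EMPS}), so one
would like to know what ``bounded rank'' should mean in the absence of matrices.
A natural test is the outer automorphism group $\Out(F_n)$ of the free group of
rank $n$. It maps onto $\GL_n(\Z)$, but for $n\ge4$ it has no faithful linear
representation~\cite{FP}. We show that the conjecture holds there, including the
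normality of $\Gamma$.

\begin{theorem}
\label{thm:main}
Let $n,K\ge2$, and let $A\subset\Out(F_n)$ be finite, nonempty, symmetric, and
$K$-tripling. Then
\begin{enumerate}[(1)]
\item $A$ is covered by $3^{n^2}K^{18n}$ cosets of a free abelian subgroup,
\item $A$ is covered by $K^{46n^2}$ cosets of a free abelian normal subgroup of
$\gen A$.
\end{enumerate}
For $n\ge4$ the exponent in (2) cannot be replaced by $n^2/26$.
\end{theorem}

Since $\Aut(F_n)$ embeds in $\Out(F_{n+1})$, subsets of $\Aut(F_n)$ are covered
as well. We also obtain a counterpart of the Product Theorem for finite simple
groups of bounded rank \cite{BGTlin,PS}, with a growth exponent of the correct
order.

\begin{theorem}
\label{thm:product}
Let $A\subset\Out(F_n)$ be finite and symmetric. Assume that $\gen A$ is
infinite and has no infinite abelian normal subgroup, as is the case if $n\ge3$
and $A$ generates $\Out(F_n)$. Then
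\[
  |A^3|\ge|A|^{1+1/(47n^2)}.
\]
On the other hand, for each $n\ge4$ there are arbitrarily large symmetric
generating sets of $\Out(F_n)$ with $|A^3|<|A|^{1+26/n^2}$.
\end{theorem}

Both theorems come from a general statement in which Hirsch length takes the
place of dimension. A group has \emph{unique roots} if $x^k=y^k$ with $k\ge1$
implies $x=y$.

\begin{theorem}
\label{thm:general}
Let $G$ be a group with a normal subgroup $G_0$ of finite index $m$ such that
\begin{enumerate}[(i)]
\item $G_0$ is residually nilpotent,
\item $G_0$ has unique roots,
\item every nilpotent subgroup of $G_0$ has Hirsch length at most $h$.
\end{enumerate}
Let $A\subset G$ be finite, nonempty, symmetric, and $K$-tripling. Then
\begin{enumerate}[(1)]
\item $A$ is covered by $mK^{9h}$ cosets of a nilpotent subgroup of $G_0$,
\item $A$ is covered by $mK^{11(h+1)^2}$ cosets of a nilpotent subgroup
$\Gamma\le G_0$ with $\Gamma\nsgp\gen A$.
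\end{enumerate}
\end{theorem}

Here are two further instances.

\begin{theorem}
\label{thm:others}
Let $K\ge2$ and let $A\subset G$ be finite, nonempty, symmetric, and
$K$-tripling.
\begin{enumerate}[(1)]
\item If $G=\Mod(\Sigma_g)$ is the mapping class group of a closed orientable
surface of genus $g\ge2$, then $A$ is covered by $K^{106g^2}$ cosets of a free
abelian normal subgroup of $\gen A$.
\item If $G$ is the outer automorphism group of a right-angled Artin group on
$n$ generators, then $A$ is covered by $K^{O_n(1)}$ cosets of a torsion-free
nilpotent normal subgroup of $\gen A$.
\end{enumerate}
\end{theorem}

\begin{remark}
These results fall short of the main problems left after \cite{EMPS}. They say
nothing about finite simple groups of unbounded rank, and in particular nothing
about Babai's conjecture. They also do not contain Theorem~\ref{thm:EMPS}, whose
essential case is that of finite fields. We do not know whether the exponent in
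Theorem~\ref{thm:main}(1) can be made independent of $n$.
\end{remark}

\subsection{Relation to previous literature}

Quasi-polynomial bounds for the theorem of \cite{BGT} in arbitrary groups have
recently been announced by Jing and Tran~\cite{JT}, who report an independent
proof by Gupta (see also \cite{quant}). In the setting of
Theorem~\ref{thm:product} such bounds give growth by a factor
$\exp((\log|A|)^c)$, rather than by a power of $|A|$.

Power growth in free groups is due to Razborov~\cite{razborov} and
Safin~\cite{safin}. Their geometric approach was extended to groups acting
acylindrically on hyperbolic spaces by Delzant and Steenbock~\cite{DS}, and to
classes of subsets of mapping class groups by Kerr~\cite{kerr}.
Theorem~\ref{thm:others}(1) overlaps with that line of work. We know of no
earlier polynomial bound for arbitrary subsets of $\Out(F_n)$.

The basic step of our proof is not new. An element of $A^2$ which is as close as
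possible to the identity must commute with a large part of $A^2$. This idea goes
back to Gleason. It was used for approximate groups in \cite{BG,BGT}, and with
closeness measured by a central series it was used by Tointon~\cite{tointon},
who obtained the bound $\exp(K^{O(1)})$ in all residually nilpotent groups. What
we add is that unique roots force each application of this step to raise a
Hirsch length. The number of steps is then independent of $K$, and the same
principle yields normality. The examples in Section~\ref{sec:examples} refine
the construction of Pyber described in \cite[Section~3.2]{EMPS}.

\subsection{Outline of the paper}

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:examples}
constructs the sets which show that our exponents have the right order.
Section~\ref{sec:toolbox} collects what we need about product sets and unique
roots. The two parts of Theorem~\ref{thm:general} are proved in
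Sections~\ref{sec:part1} and~\ref{sec:part2}. In Section~\ref{sec:applications}
we verify its hypotheses for the groups above.

\section{Notation}
\label{sec:notation}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The lower and upper central
series of $G$ are $(\gamma_j(G))_{j\ge1}$ and $(\zeta_j(G))_{j\ge0}$, and
$G'=\gamma_2(G)$. The \emph{Hirsch length} $\hl(N)$ of a soluble group $N$ is
the sum of the torsion-free ranks of the factors in a subnormal series with
abelian factors. A subgroup $H\le G$ is \emph{isolated} in $G$ if $x\in G$,
$k\ge1$, and $x^k\in H$ imply $x\in H$. This relation is transitive, and it is
preserved by intersections and by automorphisms of $G$.

For $X\subset G$ and $H\le G$, the number of left cosets of $H$ meeting $X$ is
$|XH/H|$. If $X$ is symmetric, meaning $X=X^{-1}$, this is also the number of
right cosets meeting $X$. When the set $A$ is understood we put
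$\kappa(H)=|AH/H|$. We take $A^0=\{1\}$.

\section{Examples}
\label{sec:examples}

We build a generating set of $\Out(F_n)$ from a box in a free abelian subgroup,
whose side lengths form a geometric progression, and a few extra generators.
Each extra generator either disturbs only the two shortest sides or exchanges
two sides of neighbouring lengths.

Let $n\ge4$, let $k=\lfloor n/2\rfloor$, and let $x_1,\dots,x_n$ be a basis of
$F_n$. All automorphisms below fix the basis elements not mentioned, and we
regard them as elements of $\Out(F_n)$.
\begin{itemize}
\item For $1\le j\le k$, let $u_j$ send $x_{2j}$ to $x_{2j}x_{2j-1}$.
\item For $1\le j<k$, let $s_j$ exchange the pair $(x_{2j-1},x_{2j})$ with the
pair $(x_{2j+1},x_{2j+2})$.
\item Let $X$ be a finite symmetric generating set for the automorphism group of
the free factor generated by $x_1,\dots,x_4$, together with $x_n$ if $n$ is odd.
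\end{itemize}
The set $T=X\cup\{s_1,\dots,s_{k-1}\}$ is symmetric. The group it generates
contains all permutations of the basis, an inversion, and a Nielsen move, so it
is $\Out(F_n)$. The $u_j$ commute, and their action on $H_1(F_n)$ shows that
they are a basis of a free abelian group. For an integer $N\ge1$ put
\[
  U=\{u_1^{e_1}\cdots u_k^{e_k}:|e_j|\le N^j\},\qquad A=U\cup T.
\]

Conjugation by $s_j$ exchanges $u_j$ and $u_{j+1}$ and fixes the other $u_i$.
Hence $|Us_jU|\le2^kN|U|$. An element $t\in X$ commutes with $u_3,\dots,u_k$, so
\[
  |UtU|\le(2N+1)^2(2N^2+1)^2\prod_{j\ge3}(4N^j+1)\le9\cdot2^kN^3|U|.
\]
Apart from the sets $UtU$ with $t\in T$, the set $A^3$ is a union of $O_n(1)$
two-sided translates of subsets of $U^3$, and $|U^3|\le3^k|U|$. Therefore
\[
  |A^3|\le O_n(N^3)\,|A|,\qquad |A|\ge N^{k(k+1)/2}.
\]
Now $6/(k(k+1))\le24/(n^2-1)<26/n^2$. So for all large $N$ we have
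\begin{equation}
  \label{eq:example}
  |A^3|<|A|^{1+26/n^2}.
\end{equation}

\section{Toolbox}
\label{sec:toolbox}

\subsection{Product sets}

Let $X,Y$ be finite subsets of a group and let $H$ be a subgroup. Choosing one
element of $X$ in each left coset of $H$ that meets $X$ shows the following.
\begin{align}
  &|XH/H|\,|Y\cap H|\le|XY|. \label{eq:orbit}\\
  &\text{$X$ is covered by $|XH/H|$ left translates of $X^{-1}X\cap H$.}
  \label{eq:cover}
\end{align}
If $A$ is symmetric and $K$-tripling then $|A^k|\le K^{k-2}|A|$ for all $k\ge3$,
by Ruzsa's triangle inequality (see \cite[(3.3)]{helfgott}). The next lemma is
standard (compare \cite[Section~4.1]{EMPS}).

\begin{lemma}
\label{lem:counting}
Let $A\subset G$ be finite, nonempty, symmetric, and $K$-tripling. Let $M\le G$,
let $H,H_1,\dots,H_r\le M$, and let $k\ge2$. Then
\begin{enumerate}[(1)]
\item $|A|\le\kappa(M)\,|A^2\cap M|\le K|A|$,
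\item $|A^k\cap M|\le K^{k-1}|A^2\cap M|$,
\item $|(A^k\cap M)H/H|\le K^{k+1}\,|A^2\cap M|/|A^2\cap H|$,
\item $\kappa(H_1\cap\dots\cap H_r)\le
\kappa(M)\prod_{i=1}^r|(A^2\cap M)H_i/H_i|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from \eqref{eq:cover} and \eqref{eq:orbit}. For (2),
\[
  \kappa(M)|A^k\cap M|\le|A^{k+1}|\le K^{k-1}|A|
  \le K^{k-1}\kappa(M)|A^2\cap M|.
\]
For (3), use \eqref{eq:orbit} and then (2):
\[
  |(A^k\cap M)H/H|\,|A^2\cap H|\le|A^{k+2}\cap M|\le K^{k+1}|A^2\cap M|.
\]
For (4), cover $A$ by $\kappa(M)$ left translates of $A^2\cap M$, and note that
a coset of $\bigcap H_i$ is determined by the cosets of the $H_i$ containing it.
\end{proof}

\subsection{Unique roots}

A group with unique roots is torsion-free. Moreover its centralizers are
isolated: if $x^k$ commutes with $y$ then $(x^y)^k=x^k$, so $x^y=x$. The next
two lemmas are classical, and we include the short proofs.

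\begin{lemma}
\label{lem:quotient}
If $\Gamma$ is residually nilpotent and has unique roots, then the same is true
of $\Gamma/\zeta_i(\Gamma)$ for every $i\ge0$.
\end{lemma}

\begin{proof}
By induction it is enough to treat $Z=\zeta_1(\Gamma)$. Suppose that $x^k=y^kc$
with $c\in Z$. Then $x^k$ commutes with $y$, and hence so does $x$. Thus
$(xy^{-1})^k=c\in Z$. As $Z$ is an intersection of centralizers, it is isolated,
so $xy^{-1}\in Z$. Hence $\Gamma/Z$ has unique roots.

If $x\notin Z$, choose $y$ with $[x,y]\ne1$ and then $j$ with
$[x,y]\notin\gamma_j(\Gamma)$. Then $x\notin Z\gamma_j(\Gamma)$. Hence
$\Gamma/Z$ is residually nilpotent.
\end{proof}

\begin{lemma}
\label{lem:isolated}
Let $N$ be a nilpotent group of finite Hirsch length and let $M$ be a proper
isolated subgroup. Then $\hl(M)<\hl(N)$.
\end{lemma}

\begin{proof}
The subgroups $M\zeta_i(N)$ form a finite subnormal series from $M$ to $N$ with
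abelian factors. If $\hl(M)=\hl(N)$ then all these factors are torsion groups.
Every element of $N$ then has a positive power in $M$, and so lies in $M$.
\end{proof}

\section{Main proof part 1: a large nilpotent subgroup}
\label{sec:part1}

In this section and the next, $G$, $G_0$, $m$, $h$, $A$, and $K$ are as in
Theorem~\ref{thm:general}. We begin with the step described in the introduction.

\begin{lemma}
\label{lem:step}
Let $Z\nsgp\Gamma\le G$. Assume that $\Gamma/Z$ is residually nilpotent and that
$A^2\cap\Gamma\not\subset Z$. Then there is $z\in\Gamma\setminus Z$ such that
the subgroup
\[
  \Delta=\{x\in\Gamma:[z,x]\in Z\}
\]
satisfies $\kappa(\Delta)\le K^9\kappa(\Gamma)$.
\end{lemma}

\begin{proof}
Let $B=A^2\cap\Gamma$ and $N_j=Z\gamma_j(\Gamma)$. We have $N_1=\Gamma$ and
$\bigcap_jN_j=Z$. Since $B$ is finite and not contained in $Z$, there is a
largest $j$ for which $B\cap N_j\not\subset Z$. Choose
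$z\in(B\cap N_j)\setminus Z$.

By the maximality of $j$ we have $A^2\cap N_{j+1}=A^2\cap Z$. So
Lemma~\ref{lem:counting}(3) gives
\[
  |(A^8\cap N_{j+1})Z/Z|\le K^9.
\]
For $b\in B$ the commutator $[z,b]$ lies in $A^8\cap N_{j+1}$. Hence
$z^b=z[z,b]$ takes at most $K^9$ values modulo $Z$ as $b$ ranges over $B$. Two
elements of $B$ give the same value exactly when they lie in the same right
coset of $\Delta$. As $B$ is symmetric, it follows that
$|B\Delta/\Delta|\le K^9$. Now apply Lemma~\ref{lem:counting}(4).
\end{proof}

Since $\kappa(G_0)\le m$, the following proposition implies
Theorem~\ref{thm:general}(1).

\begin{proposition}
\label{prop:nilpotent}
There is a nilpotent subgroup $Z$, isolated in $G_0$, such that
$\kappa(Z)\le K^{9h}\kappa(G_0)$.
\end{proposition}

\begin{proof}
We construct subgroups $G_0=\Gamma_0\ge\Gamma_1\ge\cdots$ such that, with
$Z_i=\zeta_i(\Gamma_i)$,
\begin{enumerate}[(a)]
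\item $\Gamma_i$ is isolated in $G_0$,
\item $\kappa(\Gamma_i)\le K^{9i}\kappa(G_0)$,
\item $\hl(Z_i)\ge i$.
\end{enumerate}
These conditions hold for $i=0$. Suppose that $\Gamma_i$ has been constructed.
By Lemma~\ref{lem:quotient}, the group $\Gamma_i/Z_i$ is residually nilpotent
and has unique roots. If $A^2\cap\Gamma_i\subset Z_i$ we stop. Otherwise we
apply Lemma~\ref{lem:step} to $Z_i\nsgp\Gamma_i$, obtaining $z$ and $\Delta$,
and we put $\Gamma_{i+1}=\Delta$.

Condition (b) for $i+1$ is part of the lemma. The group $\Gamma_{i+1}/Z_i$ is
the centralizer of $zZ_i$ in $\Gamma_i/Z_i$, so it is isolated there. This gives
(a). For (c), note that $Z_i\le\Gamma_{i+1}\le\Gamma_i$, and therefore
$Z_i\le\zeta_i(\Gamma_{i+1})$. Also $z\in\Gamma_{i+1}$ and
$[z,\Gamma_{i+1}]\subset Z_i$, so $z\in\zeta_{i+1}(\Gamma_{i+1})$. Thus
$Z_{i+1}$ contains $\gen{z,Z_i}$. Since $\Gamma_i/Z_i$ is torsion-free, $z$ has
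infinite order modulo $Z_i$, whence $\hl(Z_{i+1})\ge\hl(Z_i)+1$.

Each $Z_i$ is a nilpotent subgroup of $G_0$. By (c) and hypothesis (iii), the
construction stops at some $i\le h$. Let $Z=Z_i$. It is isolated in $\Gamma_i$
because $\Gamma_i/Z$ is torsion-free, so by (a) it is isolated in $G_0$. As
$A^2\cap\Gamma_i\subset Z$, Lemma~\ref{lem:counting}(4) gives
$\kappa(Z)\le\kappa(\Gamma_i)\le K^{9h}\kappa(G_0)$.
\end{proof}

\section{Main proof part 2: normality}
\label{sec:part2}

Let $Z$ be as in Proposition~\ref{prop:nilpotent}. Since $G_0\nsgp G$, every
conjugate of $Z$ in $G$ is an isolated nilpotent subgroup of $G_0$. We show that
the intersection of the $\gen A$-conjugates of $Z$ is already the intersection
of a few conjugates by short words. For $j\ge0$ let
\[
  W_j=\bigcap_{i=0}^{j}\ \bigcap_{g\in A^i}Z^g.
\]

\begin{lemma}
\label{lem:core}
The subgroup $W_h$ is normalized by $\gen A$. Moreover
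$W_h=Z^{g_0}\cap\dots\cap Z^{g_r}$, where $r\le h$ and each $g_\ell$ lies in
$A^i$ for some $i\le h$.
\end{lemma}

\begin{proof}
We have $W_{j+1}=W_j\cap\bigcap_{a\in A}W_j^a$. If $W_{j+1}=W_j$ then
$W_j\le W_j^a$ for all $a\in A$. As $A$ is symmetric, $W_j$ is then normalized
by $\gen A$, and the sequence is constant from $j$ onwards. The $W_j$ are
isolated subgroups of $Z$, so by Lemma~\ref{lem:isolated} each strict inclusion
$W_{j+1}<W_j$ lowers the Hirsch length. Since $\hl(Z)\le h$, the sequence is
constant from $h$ onwards. This proves the first assertion.

For the second, start with $g_0=1$. While $Z^{g_0}\cap\dots\cap Z^{g_\ell}$ is
larger than $W_h$, choose one of the conjugates defining $W_h$ which makes the
intersection smaller. By Lemma~\ref{lem:isolated} this happens at most $h$
times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
Let $B=A^2\cap G_0$. Lemma~\ref{lem:counting}(1), applied to $G_0$ and to $Z$,
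gives
\[
  \frac{|B|}{|A^2\cap Z|}\le\frac{K\kappa(Z)}{\kappa(G_0)}\le K^{9h+1}.
\]
Let $g\in A^i$ with $i\le h$. Then $gBg^{-1}\subset A^{2i+2}\cap G_0$. So by
Lemma~\ref{lem:counting}(3),
\[
  |BZ^g/Z^g|=|gBg^{-1}Z/Z|\le K^{2i+3}\cdot K^{9h+1}\le K^{11h+4}.
\]
Lemmas~\ref{lem:core} and~\ref{lem:counting}(4) now show that
\[
  \kappa(W_h)\le\kappa(G_0)\,K^{(h+1)(11h+4)}\le mK^{11(h+1)^2}.
\]
Put $\Gamma=W_h\cap\gen A$. This is a nilpotent normal subgroup of $\gen A$
contained in $G_0$. Two elements of $A$ lie in the same coset of $\Gamma$
exactly when they lie in the same coset of $W_h$, so
$\kappa(\Gamma)=\kappa(W_h)$.
\end{proof}

\section{Automorphism groups}
\label{sec:applications}

We use two simple observations. A residually finite-$p$ group is residually
nilpotent. A virtually abelian group with unique roots is abelian: any two of
its elements have commuting positive powers, and centralizers are isolated.

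\subsection{Free groups}

Let $G=\Out(F_n)$ with $n\ge2$, and let $G_0$ be the kernel of the action of $G$
on $H_1(F_n;\F_3)$. Its index is at most $3^{n^2}$. We quote the following
facts.
\begin{enumerate}[(a)]
\item $G_0$ is residually a finite $3$-group (see Paris~\cite{paris}).
\item $G_0$ has unique roots (Guerch~\cite{guerch}).
\item Every soluble subgroup of $G$ is finitely generated and virtually abelian
(Alibegovi\'c~\cite{alibegovic}; Bestvina, Feighn, and Handel~\cite{BFH}).
\item $G$ has virtual cohomological dimension $2n-3$ (Culler and
Vogtmann~\cite{CV}).
\item For $n\ge3$, $G$ has no nontrivial amenable normal subgroup (Bridson and
de la Harpe~\cite{BH}).
\end{enumerate}
By (b), (c), and (d), every nilpotent subgroup of $G_0$ is free abelian of rank
at most $2n-3$. So Theorem~\ref{thm:general} applies with $m\le3^{n^2}$ and
$h=2n-3$. In particular every finite nonempty symmetric $K$-tripling set
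$A\subset G$ is covered by
\begin{equation}
  \label{eq:out}
  3^{n^2}K^{44n^2}
\end{equation}
cosets of a free abelian normal subgroup of $\gen A$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Theorem~\ref{thm:general}(1). Part (2) follows from \eqref{eq:out},
since $3\le K^2$. For the last assertion take the generating sets of
Section~\ref{sec:examples}, with $K=|A^3|/|A|$. By (e) the only abelian normal
subgroup of $\gen A$ is trivial, so $|A|$ cosets are needed. By
\eqref{eq:out} we have $K\ge2$ for large $N$, and by \eqref{eq:example} we have
$|A|>K^{n^2/26}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $K=|A^3|/|A|$. A theorem of Freiman states that if $|A^2|<\frac32|A|$ then
$AA^{-1}$ is a subgroup (see \cite[Chapter~2]{tointonbook}). As $A$ is
symmetric, this would make $\gen A=A^2\cup A^3$ finite. Hence $K\ge3/2$, and so
$3\le K^3$. By hypothesis every free abelian normal subgroup of $\gen A$ is
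trivial, so \eqref{eq:out} gives $|A|\le K^{47n^2}$. This is the first
assertion, and (e) shows that it applies to generating sets when $n\ge3$. The
second assertion is \eqref{eq:example}.
\end{proof}

\subsection{Surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:others}(1)]
Let $G_0$ be the kernel of the action of $\Mod(\Sigma_g)$ on
$H_1(\Sigma_g;\F_3)$. Its index is at most $3^{4g^2}\le K^{7g^2}$. It is
residually a finite $3$-group~\cite{paris}. It is a pure subgroup in the sense
of Ivanov~\cite{ivanov}, and pure subgroups have unique roots by Bonatti and
Paris~\cite{BP}. By Birman, Lubotzky, and McCarthy~\cite{BLM}, soluble subgroups
of $\Mod(\Sigma_g)$ are virtually abelian, and abelian subgroups are finitely
generated of torsion-free rank at most $3g-3$. Hence nilpotent subgroups of
$G_0$ are free abelian, and we may take $h=3g-3$. Theorem~\ref{thm:general}(2)
gives at most $K^{7g^2+99g^2}$ cosets.
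\end{proof}

\subsection{Right-angled Artin groups}

Here we have to supply the uniqueness of roots. Let $\mathcal O$ be the ring of
all algebraic integers. If $\omega\ne1$ is a root of unity then
$\omega\notin1+3\mathcal O$. Otherwise $(\omega-1)/3$ would be a nonzero
algebraic integer all of whose conjugates have modulus at most $2/3$.
Consequently, if all eigenvalues of a rational matrix $M$ lie in
$1+3\mathcal O$, then
\begin{equation}
  \label{eq:invertible}
  1+M+\dots+M^{k-1}\ \text{is invertible for every}\ k\ge1.
\end{equation}
This applies to every integer matrix congruent to $1$ modulo $3$.

\begin{lemma}
\label{lem:roots}
\leavevmode
\begin{enumerate}[(1)]
\item The kernel of $\GL_n(\Z)\to\GL_n(\F_3)$ has unique roots.
\item Let $T\nsgp H$, where $T$ is finitely generated and residually
torsion-free nilpotent. If $H/T$ has unique roots and $H$ acts trivially on
$(T/T')\otimes\F_3$, then $H$ has unique roots.
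\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $x^k=y^k$. Let $M$ be conjugation by $x$ on the lattice of
integer $n\times n$ matrices, so that $M\equiv1\pmod3$. Then $(M^k-1)y=0$, and
\eqref{eq:invertible} gives $My=y$. Thus $x$ and $y$ commute, and
$(xy^{-1})^k=1$. Applying \eqref{eq:invertible} to $xy^{-1}$ gives $x=y$.

(2) Let $T_j/\gamma_j(T)$ be the torsion subgroup of $T/\gamma_j(T)$. Then
$T_j\nsgp H$ and $\bigcap_jT_j=1$, and each $L_j=T_j/T_{j+1}$ is free abelian of
finite rank. The commutator map exhibits $L_j\otimes\Q$ as a quotient of the
$H$-module $(L_1\otimes\Q)^{\otimes j}$. Since $H$ acts trivially on $L_1/3L_1$,
the eigenvalues of every element of $H$ on every $L_j\otimes\Q$ lie in
$1+3\mathcal O$.

Suppose that $x^k=y^k$. Then $y=xt$ for some $t\in T$, and
\[
  1=x^{-k}y^k=t^{x^{k-1}}\cdots t^x\,t.
\]
If $t\ne1$, choose $j$ with $t\in T_j\setminus T_{j+1}$, and let $M$ be the
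action of $x$ on $L_j$. Then $1+M+\dots+M^{k-1}$ kills the nonzero image of $t$
in $L_j$, contrary to \eqref{eq:invertible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:others}(2)]
Let $T$ be the kernel of the action $G\to\GL_n(\Z)$ on the abelianization of the
Artin group. The group $T$ is finitely generated (Day~\cite{day}) and residually
torsion-free nilpotent (Toinet~\cite{toinet}, Wade~\cite{wade}). The group $G$
is virtually residually a finite $3$-group~\cite{toinet}, and it has finite
virtual cohomological dimension $h$ (Charney and Vogtmann~\cite{ChV}).

Let $H\le G$ consist of the elements which map to $1$ in $\GL_n(\F_3)$ and act
trivially on the finite group $(T/T')\otimes\F_3$. Then $H$ has finite index and
contains $T$, and it has unique roots by Lemma~\ref{lem:roots}. Choose a normal
subgroup $G_0\nsgp G$ of finite index $m$ which lies in $H$, is residually a
finite $3$-group, and has cohomological dimension $h$. The cohomological
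dimension of a finitely generated torsion-free nilpotent group equals its Hirsch
length, so nilpotent subgroups of $G_0$ have Hirsch length at most $h$. There
are only finitely many right-angled Artin groups on $n$ generators, so we may
take $m,h=O_n(1)$. The result follows from Theorem~\ref{thm:general}(2).
\end{proof}

\end{document}
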